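\documentclass[12pt,reqno]{amsart}
\usepackage[totalwidth=440pt,totalheight=640pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathscr B}\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathscr I}\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}\newcommand{\cY}{\mathscr Y}
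\newcommand{\cZ}{\mathscr Z}
\newcommand{\fU}{\mathfrak U}\newcommand{\fq}{\mathfrak q}
\newcommand{\DD}{\mathbb D}\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbf S}\newcommand{\bG}{\mathbf G}
\newcommand{\ob}{\mathbf{ob}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\uDer}{\underline{\operatorname{Der}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Isom}{\underline{\operatorname{Isom}}}
\newcommand{\Dder}{\mathscr D\mathit{er}}
\newcommand{\Out}{\mathscr O\mathit{ut}}
\newcommand{\cHom}{\mathscr H\!\mathit{om}}

\begin{document}

\begin{center}
{\Large\bf Extensions of arbitrary Lie algebroids and\\[5pt] the realization of obstruction classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\begin{quote}{\sc Abstract.}
We solve the extension problem for Lie algebroids on a ringed space, with no hypothesis of local freeness or finiteness. Obstructions and extensions are governed by Quillen cohomology groups, which we compute through derived exterior powers. Every element of the obstruction group is the obstruction of some extension problem. On noetherian schemes we characterize the classes that arise from coherent kernels. For a locally free Lie algebroid on a variety of positive characteristic we prove that all classes do.
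\end{quote}}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\Bbbk$ be a commutative ring, and $X$ a topological space carrying a sheaf $\cO$ of commutative $\Bbbk$-algebras. Fix a Lie algebroid $\cQ$ on $X$ and a sheaf $\cL$ of Lie $\cO$-algebras. We are interested in the extensions of Lie algebroids
\begin{equation}\label{ext}
0\to\cL\to\cB\to\cQ\to0,
\end{equation}
up to isomorphisms that are the identity on $\cL$ and on $\cQ$. The adjoint action of $\cB$ on $\cL$ induces a morphism $\alpha\colon\cQ\to\Out(\cL)$ to the Lie algebroid of outer derivations. A pair $(\cL,\alpha)$, where $\alpha$ is any such morphism, is called a \emph{$\cQ$-kernel}; its centre $\cZ=Z(\cL)$ is a $\cQ$-module. The extension problem asks for the extensions that induce a given $\alpha$.

Suppose that $X$ is a noetherian separated scheme over a field, that $\cQ$ is locally free of finite rank, and that $\cL$ is finitely generated. Aldrovandi, Bruzzo and Rubtsov \cite[Theorem 1.1 and Section 5]{ABR}, after the \v Cech-theoretic treatment in \cite{BMRT}, answer the question in terms of the hypercohomology
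\[
\HH^i(\cQ;\cZ)^{(1)}=\HH^i\bigl(X,\sigma^{\ge1}\cHom(\Lambda^\bullet\cQ,\cZ)\bigr)
\]
of the Chevalley--Eilenberg complex deprived of its term of degree zero. There is an obstruction in degree $3$, and the extensions, if any, form a torsor over the group in degree $2$. This leaves out the Lie algebroids that are not locally free, such as most singular foliations. It also does not say which classes occur as obstructions.

We address both points. In Section \ref{cohom} we attach groups $\DD^i(\cQ;\cM)$ to every $\cQ$-module $\cM$, and our first result reads as follows.

\begin{thm}\label{main}
Let $\cQ$ be any Lie algebroid on $(X,\cO)$, and $\cZ$ any $\cQ$-module.
\begin{enumerate}
\item[(i)] Every $\cQ$-kernel $(\cL,\alpha)$ with centre $\cZ$ has a class $\ob(\alpha)\in\DD^2(\cQ;\cZ)$, which vanishes if and only if there is an extension inducing $\alpha$.
\item[(ii)] If $\ob(\alpha)=0$, the equivalence classes of these extensions form a torsor over $\DD^1(\cQ;\cZ)$.
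\item[(iii)] Every element of $\DD^2(\cQ;\cZ)$ is the obstruction class of a $\cQ$-kernel with centre $\cZ$.
\item[(iv)] There is a spectral sequence
\[
E_1^{r,n}=\Ext^n_{\cO}(\mathrm L\Lambda^r\cQ,\cZ)\ \Longrightarrow\ \DD^{r+n-1}(\cQ;\cZ)\qquad(r\ge1,\ n\ge0),
\]
where $\mathrm L\Lambda^r$ is the derived exterior power. If $\cQ$ is locally free of finite rank, then $\DD^i(\cQ;\cZ)\simeq\HH^{i+1}(\cQ;\cZ)^{(1)}$ for all $i\ge0$.
\end{enumerate}
\end{thm}

Parts (i), (ii) and (iv) contain the theorem of \cite{ABR}, and part (iii) shows that the obstruction group cannot be made smaller. The change of cohomology theory is forced. In Section \ref{singular} we exhibit, on the affine plane, kernels that admit no extension although the third hypercohomology group, or the second derived functor of $\Der(\cQ,-)$, vanishes.

The kernels constructed for (iii) are large, and realization by coherent kernels is a more delicate matter. It is the subject of our second result.

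\begin{thm}\label{coh}
Let $X$ be a noetherian scheme over $\Bbbk$, and let $\cQ$ and $\cZ$ be coherent.
\begin{enumerate}
\item[(i)] A class $u\in\DD^2(\cQ;\cZ)$ is the obstruction of a coherent $\cQ$-kernel if and only if there are a surjection $\pi\colon\cE\to\cQ$ of coherent Lie algebroids with $\pi^*u=0$, and a coherent $\cE$-module on which $\ker\pi$ acts faithfully. These classes form a $\Bbbk$-submodule.
\item[(ii)] Assume that $\Bbbk$ is a field of characteristic $p>0$, that $X$ is separated and of finite type over $\Bbbk$, and that $\cQ$ is locally free. Then every class in $\DD^2(\cQ;\cZ)\simeq\HH^3(\cQ;\cZ)^{(1)}$ is the obstruction of a coherent $\cQ$-kernel with centre $\cZ$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (ii) fails in characteristic zero (Section \ref{charzero}); we do not know whether it holds when $\cQ$ is not locally free. Throughout, $\ob(\alpha)$ is the class of Definition \ref{defob}. For locally free $\cQ$ it vanishes exactly when the classes of \cite{ABR,BMRT} do, and we shall not compare cocycles.
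\end{remark}

The realization of third cohomology classes by kernels is due to Eilenberg and Mac Lane for groups \cite{EM}, and to Mori and Hochschild for Lie algebras over a field \cite{Mori,Ho1}. Hochschild also treated finite-dimensional kernels \cite{Ho2,Ho3}. The case $X=\operatorname{Spec}\Bbbk$ of Theorem \ref{coh} goes back to him and to Iwasawa's work on effacement \cite{Iw}. For Lie--Rinehart algebras over a field, Casas, Ladra and Pirashvili \cite{CLP} classify abelian and crossed extensions by triple cohomology without assuming projectivity, and Bourn \cite{Bourn} has a categorical form of the Schreier--Mac Lane theorem. For the tangent algebroid of a smooth manifold the obstruction is Mackenzie's \cite{Mac}, and Gasimov \cite{Gas} showed that its values form a linear subspace. Mishchenko and Nguyen \cite{MN} conjectured that it always vanishes; the mechanism behind Theorem \ref{coh}(i) gives a counterexample (Section \ref{mackenzie}).

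The topology we use is Quillen's \cite{Qu}. Reading obstructions as gerbes for such a topology is an idea of Gaitsgory \cite{Ga}, developed by Wise \cite{Wise} for sheaves of commutative rings, and our proof of parts (i) and (ii) of Theorem \ref{main} follows their pattern.

The paper is arranged as follows. Section \ref{cohom} introduces the groups $\DD^i$, and Section \ref{CE} relates them to the Chevalley--Eilenberg complex. Section \ref{extensions} constructs the obstruction and classifies extensions. The realization problem occupies Sections \ref{realize} and \ref{charp}, and Section \ref{examples} contains the examples.

\section{Lie algebroids and their Quillen cohomology}\label{cohom}

\subsection{Lie algebroids}
Let $\Theta$ be the sheaf of $\Bbbk$-derivations of $\cO$. A \emph{Lie algebroid} is an $\cO$-module $\cP$ with an alternating $\Bbbk$-bilinear Lie bracket and an $\cO$-linear, bracket-preserving anchor $a\colon\cP\to\Theta$, such that $[e,fe']=f[e,e']+a(e)(f)e'$. Morphisms are $\cO$-linear and preserve brackets and anchors. Surjectivity is always meant in the sense of sheaves, and formulas refer to local sections. Fibre products are computed on the underlying sheaves. The kernel of a morphism has zero anchor, so it is a Lie $\cO$-algebra.

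For a Lie $\cO$-algebra $\cL$, let $\Dder(\cL)$ be the Lie algebroid of pairs $(D,\theta)$, where $\theta\in\Theta$ and $D$ is a $\Bbbk$-linear derivation of $\cL$ with $D(f\ell)=fD\ell+\theta(f)\ell$. The pairs $(\ad\ell,0)$ form an ideal, and the quotient is $\Out(\cL)$. An \emph{action} of $\cP$ on $\cL$ is a morphism $\cP\to\Dder(\cL)$. It defines a semidirect product $\cL\rtimes\cP$, with bracket
\[
[(\ell,e),(\ell',e')]=([\ell,\ell']+e\cdot\ell'-e'\cdot\ell,\,[e,e']).
\]
A \emph{$\cP$-module} is an $\cO$-module $\cM$, regarded as an abelian Lie algebra, with an action of $\cP$. Equivalently, it is a left module over the sheaf of enveloping algebras $\fU(\cP)$. We write $\Der(\cP,\cM)$ for the group of $\cO$-linear maps $d\colon\cP\to\cM$ with $d[e,e']=e\cdot de'-e'\cdot de$.

We need two results of Rinehart \cite[Sections 3 and 4]{Ri} on a $(\Bbbk,A)$-Lie--Rinehart algebra $\fq$ that is projective over $A$. First, $\operatorname{gr}U(\fq)=\operatorname{Sym}_A\fq$; in particular $\fq$ injects into $U(\fq)$. Second, the Chevalley--Eilenberg complex $\Hom_A(\Lambda^\bullet\fq,M)$ computes $\Ext^\bullet_{U(\fq)}(A,M)$.

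\subsection{Free Lie algebroids}\label{free}
If $\cS$ is a sheaf of sets with a map to $\Theta$, the sheaf $\operatorname{Lie}_\Bbbk(\cS)$ of free Lie algebras acts on $\cO$. The \emph{free Lie algebroid} on $\cS$ is the transformation algebroid $F(\cS)=\cO\otimes_\Bbbk\operatorname{Lie}_\Bbbk(\cS)$, see \cite[Section 3]{ABR} and \cite{CLP}. The functor $F$ is left adjoint to the forgetful functor, so every Lie algebroid $\cP$ is a quotient of $F(\cP)$. The stalks $\cO_x\otimes_\Bbbk\operatorname{Lie}_\Bbbk(\cS_x)$ are free $\cO_x$-modules, and hence $F(\cS)$ is flat.

\subsection{The site of Lie algebroids over $\cQ$}
Let $\bS_\cQ$ be the category of Lie algebroids $\cP$ on $X$ equipped with a morphism to $\cQ$. We make it a site by taking as coverings the single surjections $\cP'\to\cP$. (All algebroids are taken in a fixed universe containing the data. By formula \eqref{triple} below, this choice does not affect the groups $\DD^i$.)

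\begin{lemma}\label{descent}
If $\cP'\to\cP$ is surjective, pullback is an equivalence from Lie algebroids over $\cP$ to Lie algebroids over $\cP'$ with a descent datum. Representable presheaves on $\bS_\cQ$ are sheaves.
\end{lemma}

\begin{proof}
The corresponding statements hold for sheaves of sets on $X$. A descent datum on $\cY'\to\cP'$ defines an equivalence relation on $\cY'$ which is a Lie subalgebroid of $\cY'\times_\cP\cY'$. The quotient sheaf therefore inherits a unique Lie algebroid structure. Moreover, a map of sheaves between Lie algebroids is a morphism as soon as its composite with a surjective morphism onto its source is one.
\end{proof}

For a $\cQ$-module $\cM$, the presheaf $\uDer_\cM\colon\cP\mapsto\Der(\cP,\cM)$ is represented by $\cM\rtimes\cQ$, so it is an abelian sheaf on $\bS_\cQ$.

\begin{defin}
We set $\DD^i(\cQ;\cM)=H^i(\bS_\cQ,\uDer_\cM)$.
\end{defin}

The functor $\cM\mapsto\uDer_\cM$ is exact: it is clearly left exact, and a surjection $\cM\to\cN$ gives a covering $\cM\rtimes\cQ\to\cN\rtimes\cQ$. Thus the groups $\DD^i(\cQ;-)$ have long exact sequences. For $\pi\colon\cP\to\cQ$, the localization of $\bS_\cQ$ at $\cP$ is $\bS_\cP$. This gives maps $\pi^*\colon\DD^i(\cQ;\cM)\to\DD^i(\cP;\cM)$, compatible with the long exact sequences. As on any site, a class of positive degree vanishes on a covering, that is, it is killed by $\pi^*$ for some surjection $\pi$.

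\subsection{Torsors and gerbes}
Let $A$ be an abelian sheaf on a site with a final object. An \emph{$A$-gerbe} is a stack in groupoids which locally has objects, in which any two objects are locally isomorphic, and whose automorphism sheaves are compatibly identified with $A$. We use the following results \cite[Chapters III and IV, especially IV.3.4.2]{Gi}.
\begin{enumerate}
\item[(G1)] The groups $H^1(A)$ and $H^2(A)$ classify $A$-torsors and $A$-gerbes, compatibly with localization and with change of $A$. A gerbe has class zero if and only if it has a global object.
\item[(G2)] A morphism of $A$-gerbes that induces the identity of $A$ is an equivalence.
\item[(G3)] If $\xi$ is a global object of an $A$-gerbe, then $\eta\mapsto\Isom(\xi,\eta)$ is an equivalence with the stack of $A$-torsors. The isomorphism classes of global objects then form a torsor over $H^1(A)$.
\end{enumerate}

\section{The derived Chevalley--Eilenberg complex}\label{CE}

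In this section $\fU=\fU(\cQ)$. For a $\cQ$-module $\cM$ and $r\ge1$ we put
\[
C^r_\cM(\cP)=\Hom_\cO(\Lambda^r\cP,\cM)=\Hom_\fU(\fU\otimes_\cO\Lambda^r\cP,\cM).
\]
This is a sheaf on $\bS_\cQ$, because $\Lambda^r$ preserves reflexive coequalizers. The Chevalley--Eilenberg differential makes $C^\bullet_\cM$ a complex, and the kernel of $C^1_\cM\to C^2_\cM$ is $\uDer_\cM$. Being natural in $\cM$, it is dual to a differential on $\fU\otimes_\cO\Lambda^\bullet\cP$.

\subsection{Injective coefficients}

\begin{lemma}\label{poincare}
If $\cI$ is an injective $\cQ$-module, the sequence of sheaves
\[
0\to\uDer_\cI\to C^1_\cI\to C^2_\cI\to\cdots
\]
is exact.
\end{lemma}

\begin{proof}
Every object is covered by a free algebroid $\cF=F(\cS)$, so it is enough to show that $C^\bullet_\cI(\cF)$ is exact in degrees $\ge2$. Since $\cI$ is injective, this follows if $\fU\otimes_\cO\Lambda^\bullet\cF$ is exact in degrees $\ge2$.

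The stalk of this complex at $x$ is $\fU_x\otimes_\Bbbk\Lambda^\bullet\mathfrak f$, the homology complex of $\mathfrak f=\operatorname{Lie}_\Bbbk(\cS_x)$ with coefficients in the right module $\fU_x$. As $\mathfrak f$ is free over $\Bbbk$, it computes $\operatorname{Tor}^{U(\mathfrak f)}_\bullet(\fU_x,\Bbbk)$. These groups vanish in degrees $\ge2$, because $U(\mathfrak f)$ is a free associative algebra and its augmentation ideal is a free module.
\end{proof}

\begin{lemma}\label{acyclic}
If $\cI$ is injective and $\cP$ is flat over $\cO$, then $H^n(\cP,C^r_\cI)=0$ for $n>0$.
\end{lemma}

\begin{proof}
Coverings of $\cP$ by flat algebroids $\cP'$ are cofinal. The kernel of such a covering is flat, and hence so are the terms $\cP'_s=\cP'\times_\cP\dots\times_\cP\cP'$ of its \v Cech nerve. By Cartan's criterion \cite[Tag 03F9]{St}, it suffices to show that $C^r_\cI$ has no higher \v Cech cohomology for any surjection between flat objects.

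We claim that the augmented complex $\Lambda^r\cP'_\bullet\to\Lambda^r\cP\to0$ is exact. By Lazard's theorem, $\cP_x$ is a filtered colimit of finite free modules $P_\lambda$. The map $\cP'_x\to\cP_x$ is the colimit of its pullbacks to the $P_\lambda$, and these are split surjections. The nerve of a split surjection has an extra degeneracy, which survives the application of $\Lambda^r$. Since $\Lambda^r$ commutes with filtered colimits, the claim follows.

This complex consists of flat modules and is bounded on the right, so it stays exact after applying $\fU\otimes_\cO-$. It stays exact again after applying $\Hom_\fU(-,\cI)$, and the result is the augmented \v Cech complex.
\end{proof}

\subsection{Proof of Theorem \ref{main}(iv)}
Let $\cP_\bullet\to\cQ$ be the cotriple resolution, with $\cP_0=F(\cQ)$ and $\cP_{s+1}=F(\cP_s)$. The underlying augmented simplicial sheaf of sets has an extra degeneracy. On stalks, $\cP_\bullet\to\cQ$ is therefore a surjective weak equivalence of simplicial abelian groups, hence a trivial fibration. So $\cP_\bullet$ is a hypercovering of the final object of $\bS_\cQ$. It is also a flat simplicial resolution of the $\cO$-module $\cQ$, so that $\Lambda^r\cP_\bullet$ represents $\mathrm L\Lambda^r\cQ$ \cite[I.4.2.2]{Il}.

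Take an injective resolution $\cZ\to\cI^\bullet$. By Lemma \ref{poincare} and the exactness of $\cM\mapsto\uDer_\cM$, the sheaves $C^r_{\cI^t}$, placed in degree $r+t-1$, form a resolution of $\uDer_\cZ$. By Lemma \ref{acyclic} they are acyclic on every $\cP_s$. The sections of such a resolution over a hypercovering compute cohomology \cite[V.7.4]{SGA}. Hence
\begin{equation}\label{triple}
\DD^i(\cQ;\cZ)\simeq H^{i+1}\Bigl(\operatorname{Tot}_{r\ge1,\;s,t\ge0}\Hom_\cO(\Lambda^r\cP_s,\cI^t)\Bigr).
\end{equation}
Filtering by $r$ gives a spectral sequence with
\[
E_1^{r,n}=\Ext^n_\fU(\fU\otimes^{\mathrm L}_\cO\mathrm L\Lambda^r\cQ,\cZ)=\Ext^n_\cO(\mathrm L\Lambda^r\cQ,\cZ),
\]
where the second equality is the derived adjunction between extension and restriction of scalars.

If $\cQ$ is flat, Lemma \ref{acyclic} applies to $\cQ$ itself, and \eqref{triple} holds with $\cP_\bullet$ replaced by $\cQ$. Suppose that $\cQ$ is locally free of finite rank. The sheaves $\cHom_\cO(\Lambda^r\cQ,\cI^t)=\cHom_\fU(\fU\otimes_\cO\Lambda^r\cQ,\cI^t)$ are flasque, as $\cI^t$ is injective, and they resolve $\cHom_\cO(\Lambda^r\cQ,\cZ)$. So the right-hand side of \eqref{triple} is $\HH^{i+1}(\cQ;\cZ)^{(1)}$. This isomorphism is natural in $\cZ$. \qed

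\begin{remark}
Let $X$ be proper over a field, and let $\cQ$ and $\cZ$ be coherent. The complexes $\mathrm L\Lambda^r\cQ$ are bounded above and have coherent cohomology, so the spectral sequence shows that each $\DD^i(\cQ;\cZ)$ is finite-dimensional.
\end{remark}

\section{The extension problem}\label{extensions}

\subsection{The obstruction class}
Fix a $\cQ$-kernel $(\cL,\alpha)$ with centre $\cZ$. For $\cP$ in $\bS_\cQ$, let $\bG_\alpha(\cP)$ be the groupoid of extensions
\[
0\to\cL\to\cB\xrightarrow{\ q\ }\cP\to0
\]
that induce the composite $\cP\to\cQ\to\Out(\cL)$. Restriction along $\cP'\to\cP$ is given by $\cB\mapsto\cB\times_\cP\cP'$.

\begin{prop}\label{gerbe}
$\bG_\alpha$ is a $\uDer_\cZ$-gerbe on $\bS_\cQ$.
\end{prop}

\begin{proof}
Pullback along a surjection does not change the kernel of $q$. It also detects the surjectivity of $q$ and the induced morphism to $\Out(\cL)$. So $\bG_\alpha$ is a stack by Lemma \ref{descent}.

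Put $\widetilde\cP=\cP\times_{\Out(\cL)}\Dder(\cL)$. This is a covering of $\cP$, it acts on $\cL$, and $\cL\rtimes\widetilde\cP$ is an object of $\bG_\alpha(\widetilde\cP)$. Thus objects exist locally.

An object $\cB$ of $\bG_\alpha(\cP)$ has a morphism
\[
\cB\to\widetilde\cP,\qquad b\mapsto\bigl(q(b),(\ad b|_\cL,a(b))\bigr).
\]
It is surjective, since $q$ is surjective and $\cL$ maps onto the kernel of $\widetilde\cP\to\cP$. Given two objects $\cB_1,\cB_2$, the algebroid $\cP'=\cB_1\times_{\widetilde\cP}\cB_2$ is therefore a covering of $\cP$. The projection $\cP'\to\cB_i$ splits the extension $\cB_i\times_\cP\cP'$, and so identifies it with $\cL\rtimes\cP'$. For both values of $i$ the action is $\cP'\to\widetilde\cP\to\Dder(\cL)$. Thus $\cB_1$ and $\cB_2$ are locally isomorphic.

Finally, let $\varphi$ be an automorphism of an object $\cB$. As a map of modules, $\varphi=\mathrm{id}+d\circ q$ for an $\cO$-linear map $d\colon\cP\to\cL$. From $[\varphi(b),\ell]=\varphi[b,\ell]=[b,\ell]$ we see that $d$ takes values in $\cZ$. For such a $d$, the map $\mathrm{id}+d\circ q$ preserves brackets exactly when $d$ is a derivation. The resulting identification $\operatorname{Aut}(\cB)=\Der(\cP,\cZ)$ is compatible with isomorphisms and with pullbacks.
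\end{proof}

\begin{defin}\label{defob}
The \emph{obstruction class} $\ob(\alpha)\in\DD^2(\cQ;\cZ)$ is the class of $\bG_\alpha$.
\end{defin}

\subsection{Classification of extensions}
The global objects of $\bG_\alpha$ are the extensions \eqref{ext} that induce $\alpha$. Parts (i) and (ii) of Theorem \ref{main} now follow from (G1) and (G3).

We record the abelian case for later use. Let $\cM$ be a $\cQ$-module and $\cP$ an object of $\bS_\cQ$. By an \emph{abelian extension} of $\cP$ by $\cM$ we mean one inducing the given module structure.

\begin{corol}\label{abelian}
Sending $\cB$ to the sheaf $h_\cB$ that it represents on $\bS_\cP$ is an equivalence from abelian extensions of $\cP$ by $\cM$ to $\uDer_\cM$-torsors on $\bS_\cP$. Here a derivation $\cW\to\cM$ acts on morphisms $\cW\to\cB$ by addition. The class of $\cB$ in $\DD^1(\cP;\cM)$ is killed by pullback to $\cB$.
\end{corol}

\begin{proof}
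Apply (G3) to the object $\cM\rtimes\cP$. An isomorphism $\cM\rtimes\cW\to\cB\times_\cP\cW$ of extensions is the same as a morphism $\cW\to\cB$ over $\cP$. For the last claim, $\mathrm{id}_\cB$ is a section of $h_\cB$ over $\cB$.
\end{proof}

\section{Realization of obstruction classes}\label{realize}

\subsection{The construction}
Both realization theorems rest on the next proposition. The first two steps of its proof extract from a gerbe a crossed module and a family of butterflies, in the spirit of \cite{AN}. The third removes the unwanted part of the centre, a difficulty already met in \cite{EM,Ho1}.

\begin{prop}\label{construction}
Let $u\in\DD^2(\cQ;\cZ)$, and let $\pi\colon\cE\to\cQ$ be a surjection with kernel $\cN$ such that $\pi^*u=0$. Let $\cV_0$ be an $\cE$-module on which $\cN$ acts faithfully, meaning that $\cN\to\cHom_\cO(\cV_0,\cV_0)$ is injective. Then there is a $\cQ$-kernel $(\cL,\alpha)$ with centre $\cZ$ and $\ob(\alpha)=u$. As an $\cO$-module, $\cL=\cV_0\oplus\cO^{2}\oplus\cC$, where $\cC$ is an extension of $\cN$ by $\cZ$.
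\end{prop}

\begin{proof}
Let $\bG$ be a gerbe with class $u$. Since $\pi^*u=0$, we may choose $\xi\in\bG(\cE)$.

\smallskip
\emph{Step 1: the extensions $\cB_\eta$.} For $\eta\in\bG(\cP)$, the sheaf $\Isom(\mathrm{pr}_1^*\xi,\mathrm{pr}_2^*\eta)$ is a $\uDer_\cZ$-torsor over $\cE\times_\cQ\cP$. By Corollary \ref{abelian} it is represented by an abelian extension
\[
0\to\cZ\to\cB_\eta\xrightarrow{(\beta,q)}\cE\times_\cQ\cP\to0.
\]
Thus a morphism $\cW\to\cB_\eta$ is a triple formed by morphisms $f\colon\cW\to\cE$ and $g\colon\cW\to\cP$ over $\cQ$ and an isomorphism $f^*\xi\to g^*\eta$. The construction is functorial in $\eta$ and commutes with pullback in $\cP$. The automorphism $d\in\Der(\cP,\cZ)$ of $\eta$ acts on $\cB_\eta$ as $\mathrm{id}+d\circ q$.

The zero algebroid is an initial object, so each of its coverings has a section. Hence any two objects of $\bG(0)$ are isomorphic, and the isomorphism is unique because $\Der(0,\cZ)=0$. Now $q$ is surjective, and its kernel is $\cB_{\eta|_0}$. All these kernels are therefore canonically identified with the single Lie $\cO$-algebra $\cC=\cB_{\xi|_0}$. We obtain exact sequences
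\[
0\to\cC\to\cB_\eta\xrightarrow{\ q\ }\cP\to0,\qquad
0\to\cZ\to\cC\xrightarrow{\ \partial\ }\cN\to0,
\]
where $\partial=\beta|_\cC$ does not depend on $\eta$.

\smallskip
\emph{Step 2: the action of $\cE$ on $\cC$.} Put $\cR=\cB_\xi$. The identity of $\xi$ defines a morphism $\varepsilon\colon\cE\to\cR$ with $\beta\varepsilon=q\varepsilon=\mathrm{id}$. Let $\cE$ act on $\cC\subset\cR$ by $e\cdot c=[\varepsilon(e),c]$. On $\cZ$ this is the given action. We claim that, for every $\eta$,
\begin{equation}\label{key}
[b,c]=\beta(b)\cdot c\qquad(b\in\cB_\eta,\ c\in\cC).
\end{equation}
By Yoneda's lemma, composition of isomorphisms in $\bG$ is a morphism of Lie algebroids
\[
m\colon\cR\times_{q,\cE,\beta}\cB_\eta\to\cB_\eta.
\]
The unit law gives $m(\varepsilon\beta(b),b)=b$. We also have $m(c,0)=c$ for $c\in\cC$. Indeed, the morphism $0\to\cB_\eta$ corresponds to the unique isomorphism $\xi|_0\to\eta|_0$, and composition with this isomorphism is how we identified $\cC$ with the kernel of $q$. Brackets in a fibre product are componentwise, so
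\[
[b,c]=m\bigl([\varepsilon\beta(b),c],[b,0]\bigr)=m(\beta(b)\cdot c,0)=\beta(b)\cdot c,
\]
which proves \eqref{key}.

\smallskip
\emph{Step 3: the kernel.} Let $\cV=\cV_0\oplus\cO$, with $\cE$ acting on $\cO$ through the anchor. For a Lie algebroid $\cB$ with a morphism $\beta\colon\cB\to\cE$, the algebroid $\cO\rtimes\cB$ acts on $\cV$, the pair $(f,b)$ acting as $v\mapsto fv+\beta(b)\cdot v$. We put $\cB^+=\cV\rtimes(\cO\rtimes\cB)$. Explicitly, the bracket of $(v,f,b)$ and $(v',f',b')$ is
\[
\bigl(fv'-f'v+\beta(b)\cdot v'-\beta(b')\cdot v,\ \ a(b)f'-a(b')f,\ \ [b,b']\bigr).
\]
Define $\cL=\cC^+$, using $\partial\colon\cC\to\cE$. This is a Lie $\cO$-algebra, and each $\cB_\eta^+$ is an extension of $\cP$ by $\cL$.

By \eqref{key}, the adjoint action of $(0,0,b)\in\cB_\eta^+$ on $\cL=\cV\oplus\cO\oplus\cC$ is the componentwise action of $\beta(b)$. Taking $\eta=\xi$ and $b=\varepsilon(e)$, we see that the componentwise action is a morphism $\cE\to\Dder(\cL)$. Taking $b\in\cC$, we see that it sends $\cN=\partial\cC$ to inner derivations. So it induces a morphism $\alpha\colon\cQ\to\Out(\cL)$, and $\cB_\eta^+$ is an object of $\bG_\alpha(\cP)$ for every $\eta$.

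We compute the centre of $\cL$. If $c\in\cZ$, then $(0,0,c)$ acts as $\partial c=0$, so it is central. Conversely, let $(v,f,c)$ be central. Bracketing with $(0,1,0)$ gives $v=0$. Bracketing with the section $1$ of the summand $\cO\subset\cV$ gives $f=0$. Bracketing with $\cV_0$ then shows that $\partial c$ acts trivially on $\cV_0$, so $\partial c=0$ and $c\in\cZ$. Hence $Z(\cL)=\cZ$ as a $\cQ$-module.

The assignment $\eta\mapsto\cB_\eta^+$ is a morphism of gerbes $\bG\to\bG_\alpha$. It sends the automorphism $d$ to $\mathrm{id}+d\circ q$, so it induces the identity of $\uDer_\cZ$. By (G2), $\ob(\alpha)=u$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(iii)}
The class $u$ is killed by some surjection $\cE\to\cQ$. After replacing $\cE$ with $F(\cE)$, we may assume that $\cE$ is free. Its stalks are then free modules, so $\cE\to\fU(\cE)$ is injective by Rinehart's theorem. Since $n\cdot1=n$, the kernel of $\cE\to\cQ$ acts faithfully on $\cV_0=\fU(\cE)$. Proposition \ref{construction} applies. \qed

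\subsection{Proof of Theorem \ref{coh}(i)}
The condition is sufficient by Proposition \ref{construction}, because an extension of coherent sheaves is coherent. Conversely, let $(\cL,\alpha)$ be a coherent kernel and put $\cE=\cQ\times_{\Out(\cL)}\Dder(\cL)$. This is an extension of $\cQ$ by $\cL/\cZ$, so it is coherent. The kernel $\cL/\cZ$ acts faithfully on the coherent $\cE$-module $\cL$. Moreover $\cL\rtimes\cE$ is an object of $\bG_\alpha(\cE)$, so $\ob(\alpha)$ vanishes on $\cE$.

The zero class satisfies the condition with $\cE=\cQ$. If $(\cE_i,\cV_i)$ satisfies it for $u_i$, with $i=1,2$, then $(\cE_1\times_\cQ\cE_2,\cV_1\oplus\cV_2)$ satisfies it for every linear combination of $u_1$ and $u_2$. \qed

\section{Coherent kernels in positive characteristic}\label{charp}

In this section $\Bbbk$, $X$ and $\cQ$ are as in Theorem \ref{coh}(ii). For an affine open set $W$ we write $A_W=\cO(W)$, $\fq_W=\cQ(W)$ and $U_W=U(\fq_W)$. Quasi-coherent $\cQ|_W$-modules are the same as $U_W$-modules. The ring $U_W$ is left noetherian, since its associated graded ring is $\operatorname{Sym}_{A_W}\fq_W$.

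\subsection{Central elements}
The first lemma adapts Jacobson's central $p$-polynomials \cite{Ja}. No restricted structure on $\cQ$ is needed.

\begin{lemma}\label{central}
Let $\cM$ be a coherent $\cQ$-module, $W$ an affine open set and $e\in\fq_W$. There is an element
\[
z=e^{p^r}+\sum_{i<r}b_i\,e^{p^i}\in U_W,\qquad b_i\in\Bbbk[A_W^p],
\]
such that, for every affine open $W'\subset W$, the image of $z$ in $U_{W'}$ is central and annihilates $\cM(W')$.
\end{lemma}

\begin{proof}
The ring $B=\Bbbk[A_W^p]$ is noetherian, $A_W$ is finite over $B$, and $B$ is killed by every $\Bbbk$-derivation. So $e$ acts $B$-linearly on the finite $B$-module $H=A_W\oplus\fq_W\oplus\cM(W)$, through the anchor, the bracket and the module structure. As $\operatorname{End}_B(H)$ is a noetherian $B$-module, some operator $e^{p^r}$ on $H$ is a $B$-linear combination of the $e^{p^i}$ with $i<r$. This relation defines $z$.

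The operator on the sheaf $(\cO\oplus\cQ\oplus\cM)|_W$ given by the same polynomial in $e$ is linear over $p$-th powers. Every section over a principal open subset has the form $h/f^{pn}$ with $h\in H$, so this operator vanishes. In $U_{W'}$ the $b_i$ are central and $\ad(e^{p^i})=(\ad e)^{p^i}$. Hence $z$ commutes with $A_{W'}$ and $\fq_{W'}$, which generate $U_{W'}$.
\end{proof}

\begin{lemma}\label{fitting}
Let $R$ be a left noetherian ring, $z\in R$ a central element, and $M\subset I$ an essential extension of $R$-modules with $zM=0$. Then each element of $I$ is killed by a power of $z$.
\end{lemma}

\begin{proof}
Let $N\subset I$ be a cyclic submodule. Choose $m$ such that $z^m$ and $z^{m+1}$ have the same kernel on $N$. Then $z$ is injective on the submodule $z^mN$. So $z^mN\cap M=0$, and therefore $z^mN=0$.
\end{proof}

\subsection{Effacement by coherent modules}

\begin{prop}\label{efface}
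Let $\cM$ be a coherent $\cQ$-module and $w\in\DD^i(\cQ;\cM)$, with $i>0$. There is an injection $\cM\to\cM'$ of coherent $\cQ$-modules that sends $w$ to zero.
\end{prop}

\begin{proof}
Take a finite affine open cover $\{W_\nu\}$ of $X$. The inclusions $j_\nu\colon W_\nu\to X$ are affine morphisms, as $X$ is separated. Let $I_\nu$ be an injective hull of the $U_{W_\nu}$-module $\cM(W_\nu)$, and let $\widetilde I_\nu$ be the associated sheaf. Then $\cM$ embeds in the quasi-coherent $\cQ$-module
\[
\cM^\sharp=\bigoplus_\nu j_{\nu*}\widetilde I_\nu.
\]
The terms of the Chevalley--Eilenberg complex of $j_{\nu*}\widetilde I_\nu$ are direct images of quasi-coherent sheaves under $j_\nu$, so they have no higher cohomology. By Theorem \ref{main}(iv) and Rinehart's theorem,
\[
\DD^i(\cQ;\cM^\sharp)=\bigoplus_\nu\Ext^{i+1}_{U_{W_\nu}}(A_{W_\nu},I_\nu)=0\qquad(i>0).
\]
The functor $\DD^i(\cQ;-)=\HH^{i+1}(\cQ;-)^{(1)}$ commutes with filtered colimits, because $X$ is noetherian and $\cQ$ is locally free of finite rank. So it is enough to prove that $\cM^\sharp$ is the filtered union of its coherent $\cQ$-submodules.

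Let $W$ be an affine open set. Choose generators $e_1,\dots,e_n$ of the $A_W$-module $\fq_W$, and let $z_1,\dots,z_n$ be given by Lemma \ref{central}, with degrees $p^{r_1},\dots,p^{r_n}$. We claim that every $\sigma\in\cM^\sharp(W)$ is killed by a power of each $z_l$.

We may assume $\sigma\in\widetilde I_\nu(W\cap W_\nu)$. Cover $W\cap W_\nu$ by finitely many principal open subsets $W'=D(g)$ of $W_\nu$. We take each $g$ to be a $p$-th power, so that it is central in $U_{W_\nu}$. The extension of $U_{W'}$-modules
\[
\cM(W')=\cM(W_\nu)_g\subset(I_\nu)_g
\]
is essential. To see this, let $y\in I_\nu$ have nonzero image in $(I_\nu)_g$. The $g$-power torsion of the noetherian module $U_{W_\nu}y$ is killed by some $g^m$. The submodule $g^mU_{W_\nu}y$ is then nonzero and has no $g$-torsion. It contains a nonzero element of $\cM(W_\nu)$, and this element stays nonzero after inverting $g$. Lemma \ref{fitting}, applied to $U_{W'}$ and $z_l$, now proves the claim.

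As the $z_l$ are central, $U_W\sigma$ is a quotient of $U_W/(z_1^m,\dots,z_n^m)$ for some $m$. The associated graded ring of the latter is a quotient of
\[
A_W[t_1,\dots,t_n]\big/\bigl(t_1^{mp^{r_1}},\dots,t_n^{mp^{r_n}}\bigr).
\]
Hence $U_W\sigma$ is a finite $A_W$-module.

Now let $\cF_0\subset\cM^\sharp$ be a coherent $\cO$-submodule. Given $\cF_m$, the action defines an $\cO$-linear map $\cQ\otimes_\cO\cF_m\to\cM^\sharp/\cF_m$. Let $\cF_{m+1}\subset\cM^\sharp$ be the preimage of its image, which is again coherent. All the modules $\cF_m(W_\nu)$ lie in $U_{W_\nu}\cF_0(W_\nu)$, which is finite over $A_{W_\nu}$ by the previous paragraph. So the chain $\cF_m$ stabilizes, at a coherent $\cQ$-submodule containing $\cF_0$. Since $\cM^\sharp$ is the union of its coherent $\cO$-submodules, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{coh}(ii)}
Let $u\in\DD^2(\cQ;\cZ)$. Proposition \ref{efface} gives an exact sequence of coherent $\cQ$-modules $0\to\cZ\to\cM\to\cN\to0$ such that $u$ vanishes in $\DD^2(\cQ;\cM)$. Thus $u=\delta v$ for some $v\in\DD^1(\cQ;\cN)$, where $\delta$ is the connecting morphism. Let
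\[
0\to\cN\to\cE\xrightarrow{\ \pi\ }\cQ\to0
\]
be the abelian extension with class $v$. Then $\cE$ is coherent, and $\pi^*u=\delta\pi^*v=0$ by Corollary \ref{abelian}.

A second application of Proposition \ref{efface} gives an inclusion $\cN\subset\cN'$ of coherent $\cQ$-modules that kills $v$. The torsor $h_\cE$ then admits a $\uDer_\cN$-equivariant map to $\uDer_{\cN'}$. By Yoneda's lemma this map is a derivation $d\colon\cE\to\cN'$, and by equivariance $d|_\cN$ is the inclusion. Since $d$ is a derivation, the formula
\[
e\cdot(n',f)=(e\cdot n'+f\,de,\ a(e)f)
\]
makes $\cV_0=\cN'\oplus\cO$ a coherent $\cE$-module. A section $n$ of $\cN$ sends $(0,1)$ to $(n,0)$, so $\cN$ acts faithfully. We conclude by Theorem \ref{coh}(i). \qed

\section{Examples}\label{examples}

\subsection{A Lie algebroid that is not locally free}\label{singular}
Let $\Bbbk$ be any field, $A=\Bbbk[s,t]$ and $X=\operatorname{Spec}A$. Let $\cQ=\cO/(s,t)$, with zero bracket and anchor, and call its generator $e$. Let $T$ be the $A$-module with $\Bbbk$-basis $z_1,z_2,y$, where $sz_2=y$, $tz_1=-y$, and the other products of $s$ or $t$ with a basis element are zero. We make
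\[
L=A\ell_1\oplus A\ell_2\oplus T
\]
a Lie $A$-algebra by declaring $T$ central and $[\ell_1,\ell_2]=y$. The $A$-linear map $D$ with $D\ell_i=z_i$ and $DT=0$ is a derivation, and it satisfies
\[
sD=\ad\ell_1,\qquad tD=\ad\ell_2.
\]
So $\alpha(e)=[D]$ defines a coherent $\cQ$-kernel $(\cL,\alpha)$, where $\cL=\widetilde L$. Let $\cZ$ be its centre.

No extension $\cB$ induces $\alpha$. Otherwise, in the stalk at the origin we could lift $e$ to an element $b$ with $\ad b|_\cL=D$. Then $sb$ and $tb$ lie in $\cL$, and they differ from $\ell_1$ and $\ell_2$ by central elements of $\cL$. The anchor of $\cB$ is zero, so
\[
y=[\ell_1,\ell_2]=[sb,tb]=st\,[b,b]=0,
\]
which is false. On the other hand, $\Lambda^r\cQ=0$ for $r\ge2$, and $\cHom(\cQ,\cZ)$ is supported at a point. Hence $\HH^3(\cQ;\cZ)^{(1)}=0$.

For locally free $\cQ$, the groups $\HH^{i+1}(\cQ;-)^{(1)}$ are also the derived functors of $\Der(\cQ,-)$ \cite[Section 2]{ABR}. These do not extend the theory either. Embed $\cZ$ in an injective $\cQ$-module $\cI$, and let
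\[
\cL'=(\cL\oplus\cI)/\{(z,-z):z\in\cZ\},
\]
with $\cI$ central. Extend $D$ to $\cL'$ by letting it act on $\cI$ as $e$. The identities for $sD$ and $tD$ still hold, so we obtain a kernel with centre $\cI$. As $\cL$ injects into $\cL'$, the same argument shows that it admits no extension. Yet all higher derived functors of $\Der(\cQ,-)$ vanish on $\cI$.

\subsection{Characteristic zero}\label{charzero}
Let $X=\operatorname{Spec}\Bbbk$, with $\Bbbk$ a field of characteristic zero, and take $\cQ=\mathfrak{sl}_2$ and $\cZ=\Bbbk$. Then $\DD^2(\cQ;\cZ)=H^3(\mathfrak{sl}_2;\Bbbk)\simeq\Bbbk$. By Levi's theorem, every surjection $\pi$ from a finite-dimensional Lie algebra onto $\mathfrak{sl}_2$ splits, so $\pi^*$ is injective. By Theorem \ref{coh}(i), only the zero class comes from a coherent kernel, in agreement with \cite{Ho2}. Thus the hypothesis on the characteristic in Theorem \ref{coh}(ii) cannot be dropped.

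\subsection{A nonzero Mackenzie obstruction}\label{mackenzie}
The curvature form of a circle bundle becomes exact on its Atiyah algebroid, whose kernel acts faithfully on the associated plane bundle. Proposition \ref{construction} therefore suggests that products of Euler classes with classes of degree one are obstructions of kernels of finite rank. Here is an instance that can be checked directly.

Let $X=S^1\times S^2$, with its smooth functions, and let $\cQ=\Theta$. Let $\theta$ be the angular form on $S^1$. Let $\cV$ be the pullback of $TS^2$, with the Levi-Civita connection $\nabla$ and the rotation $J$ by a right angle. The curvature of $\nabla$ is $\omega J$, where $\omega$ is an area form of $S^2$. Define a Lie algebra bundle $\cL=\cV\oplus\cO n\oplus\cO z$, whose only nonzero brackets are $[n,v]=-[v,n]=Jv$. Its centre is $\cO z$. Extend the connection by
\[
\nabla n=\theta\,z,\qquad\nabla z=0.
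\]
Then $\nabla$ acts by derivations, and its curvature is $\ad\rho$ with $\rho=\omega\,n$. So it defines a morphism $\alpha\colon\Theta\to\Out(\cL)$.

Mackenzie's obstruction \cite[Section 7.2]{Mac} is the class of $d_\nabla\rho=(\omega\wedge\theta)\,z$, which is nonzero in $H^3(S^1\times S^2;\mathbb R)$. Hence no transitive Lie algebroid induces $\alpha$, contrary to the conjecture in \cite{MN}.

\end{document}
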